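# Maximal regularity and large-data strong solutions for two-phase non-Newtonian flows with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two immiscible incompressible non-Newtonian fluids in a bounded container, separated by a closed interface with surface tension. For shear-dependent viscosities, strong solutions were known only for small data. We prove local existence and uniqueness for compatible data of any size, in every dimension. The stress may be nonlinear, anisotropic and dependent on transported internal variables. The main step is maximal $L^p$ regularity for the two-phase Stokes system with surface tension and an arbitrary coercive viscosity tensor. Its boundary symbol has no usable formula, and we estimate it through an energy identity.

## 1 Introduction

The subject of this paper is the free boundary problem

$$
\begin{cases}
\rho(\partial_tu+u\cdot\nabla u)-\operatorname{Div}S(\nabla u,z)+\nabla\pi=\rho\,\mathsf g&\text{in }\Omega\setminus\Gamma(t)\\
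\operatorname{div}u=0,\qquad \partial_tz+u\cdot\nabla z=\Phi(\nabla u,z)&\text{in }\Omega\setminus\Gamma(t)\\
[\![u]\!]=0,\quad -[\![S(\nabla u,z)-\pi I]\!]\nu=\sigma H\nu,\quad V=u\cdot\nu&\text{on }\Gamma(t)\\
u=0&\text{on }\partial\Omega\\
(u,z,\Gamma)(0)=(u_0,z_0,\Gamma_0).
\end{cases}\tag{1}
$$

Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain with smooth boundary. One fluid fills an open set $\Omega_-(t)\Subset\Omega$ with boundary $\Gamma(t)$, and the other fills $\Omega_+(t)=\Omega\setminus\overline{\Omega_-(t)}$. The unit normal $\nu$ points into $\Omega_+(t)$, $V$ is the normal velocity, $H=-\operatorname{div}_\Gamma\nu$, and $[\![\varphi]\!]=\varphi_+-\varphi_-$.

The unknowns are the velocity $u$, the pressure $\pi$, the interface, and a vector $z\in\mathbb R^d$ of internal variables, which may be absent. The densities $\rho=\rho_\pm>0$, the surface tension $\sigma>0$ and the gravity vector $\mathsf g$ are constant. The laws $S=S_\pm(\zeta,z)\in\mathbb R^{N\times N}$ and $\Phi=\Phi_\pm(\zeta,z)\in\mathbb R^d$ are $C^2$ on $\mathbb R^{N\times N}\times\mathbb R^d$. The basic example is a pair of generalized Newtonian fluids,

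$$S_\pm=2\mu_\pm(|D(u)|^2)D(u),\qquad D(u)=\tfrac12(\nabla u+\nabla u^T).$$

The variable $z$ can describe an elastic stress or the orientation of suspended fibres.

For Newtonian fluids the local theory is well developed. We refer to Solonnikov [18], Denisova [6], Prüss and Simonett [16], and, for the geometry considered here, Köhne, Prüss and Wilke [12]. It rests on explicit solutions of the flat model problem, as in [11, 16, 17]. Le Meur [14] treated a free surface above a viscoelastic fluid with Newtonian solvent. In a fixed domain, Solonnikov [19] studied generalized Stokes systems, and Bothe and Prüss [4] obtained large-data strong solutions for generalized Newtonian fluids.

Less is known for two non-Newtonian phases. Plotnikov [15] and Abels [1] constructed generalized solutions, without uniqueness. The closest result is due to Hieber and Saito [10]. They obtained strong solutions in $\mathbb R^N$ near a flat interface, for $\mu_\pm\in C^3$ with $\mu_\pm(0)>0$ and for small data. Smallness makes the problem a perturbation of the Newtonian one. To our knowledge, the large-data problem has remained open.

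We solve it for closed interfaces in a container. Linearization at a large velocity field produces a fully anisotropic viscosity tensor $A(x)$. We are therefore led to the following system on a fixed interface $\Gamma$, where $O=\Omega\setminus\Gamma$:

$$
\begin{cases}
\rho D_\gamma u-\operatorname{Div}(A\nabla u)+\nabla\pi=f,\qquad \operatorname{div}u=g&\text{in }\mathbb R\times O\\
-[\![A\nabla u-\pi I]\!]\nu-\kappa\nu=h,\qquad [\![u]\!]=0&\text{on }\mathbb R\times\Gamma\\
D_\gamma\kappa-\mathcal Pu=b&\text{on }\mathbb R\times\Gamma\\
u=0&\text{on }\mathbb R\times\partial\Omega.
\end{cases}\tag{2}
$$

The operator $D_\gamma=\partial_t+\gamma$ comes from the weight $e^{-\gamma t}$, and $\kappa$ stands for $\sigma H$. Moreover $\mathcal Pu=\sigma\nu\cdot\Delta_\Gamma u+\mathcal P_1u$, where $\mathcal P_1:W^{1,p}(\Gamma)\to L^p(\Gamma)$ is bounded.

Our starting point is an idea of Barbera and Murata [2] for the Beris–Edwards system in the half-space. They use an energy identity for the partially Fourier-transformed system to show that the determinants in their solution formula do not vanish. Lower bounds, multiplier estimates and maximal regularity then follow. For (2) we have no solution formula, so we make the energy identity quantitative. It then bounds the solution operator, its derivatives in the parameters, and the inverse of the boundary symbol. An interpolation argument turns these $L^2$ bounds in the normal variable into $L^p$ bounds.

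Energy arguments for model problems also appear in [4] and, for travelling waves, in [20]. Treating the curvature through its time derivative in Lagrangian coordinates goes back to Solonnikov [18].

### 1.1 Notations

We write $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{Div}T)_i=\sum_j\partial_jT_{ij}$ and $x=(x',x_N)$. The spaces $W^{s,p}$ are Sobolev–Slobodeckij spaces, and $W^{-s,p}(\Gamma)$ is the dual of $W^{s,p'}(\Gamma)$. Spaces and derivatives on $O$ are taken in each phase separately. We put

$$\|g\|_{\dot W^{-1,p}}=\sup\{|\langle g,\varphi\rangle|:\varphi\in W^{1,p'}(\Omega),\ \|\nabla\varphi\|_{L^{p'}}\le1\}.$$

Let $\gamma\ge1$, and let $\|\cdot\|_0$ be the norm of $L^p(\mathbb R\times O)$. Set

$$\|h\|_1=\|D_\gamma^{1/2}h\|_0+\|\nabla h\|_0,\qquad \|u\|_2=\|D_\gamma u\|_0+\|\nabla^2u\|_0 .$$

With $s=\frac12-\frac1{2p}$, let

$$Y=W^{s,p}(\mathbb R;L^p(\Gamma))\cap L^p(\mathbb R;W^{2s,p}(\Gamma)).$$

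Its norm is $\gamma^s\|h\|_{L^p}$ plus the two Slobodeckij seminorms. For $0\le\varepsilon\le1$ we also use

$$\|\kappa\|_{K_\varepsilon}=\|D_\gamma\kappa\|_{L^pW^{-1/p,p}}+\|\kappa\|_{L^pW^{1-1/p,p}}+\varepsilon\|\kappa\|_{L^pW^{2-1/p,p}} .$$

The same notation applies when $\Gamma$ is a hyperplane. Constants in $\lesssim$ are independent of $\gamma$ and $\varepsilon$.

By the parabolic trace theorem [7] and scaling, $\|h\|_Y$ is equivalent to the infimum of $\|\tilde h\|_1$ over all extensions $\tilde h$ to either phase. We also have

$$\gamma^{1/2}\|h\|_0\lesssim\|h\|_1,\qquad \gamma^{1/2}\|u\|_1+\|\nabla u\|_1\lesssim\|u\|_2,\tag{3}$$

$$\|\kappa\|_Y\lesssim\|\kappa\|_{L^pW^{1-1/p,p}}+\gamma^{-1/2}\|D_\gamma\kappa\|_{L^pW^{-1/p,p}} .\tag{4}$$

For (4), extend $\kappa$ in charts by $e^{-|x_N|(1-\Delta')^{1/2}}$. This operator maps $W^{-1/p,p}$ to $L^p$ and $W^{1-1/p,p}$ to $W^{1,p}$.

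The space $\mathbb E_\varepsilon$ consists of the triples $W=(u,\pi,\kappa)$ with $[\![u]\!]=0$, $u|_{\partial\Omega}=0$, $\int_\Omega\pi=0$ and finite norm

$$\|W\|_{\mathbb E_\varepsilon}=\|u\|_2+\|\pi\|_0+\|\nabla\pi\|_0+\|[\![\pi]\!]\|_Y+\|\kappa\|_{K_\varepsilon}.$$

We write $\mathbb E$ when $\varepsilon=0$. The data space $\mathbb F$ has the norm

$$\|f\|_0+\|g\|_{L^pW^{1,p}(O)}+\|D_\gamma g\|_{L^p\dot W^{-1,p}}+\|h\|_Y+\|b\|_{L^pW^{-1/p,p}} .$$

A function is called *causal* if it vanishes for $t<0$.

### 1.2 Coercivity and main results

A field $A(x)$ of linear maps of $\mathbb R^{N\times N}$ is called *coercive* if, for some $c>0$,

$$A(x)\zeta:\zeta\ge c\,|\zeta+\zeta^T|^2\qquad\text{for all }x\text{ and all }\zeta\text{ with }\operatorname{tr}\zeta=0.\tag{5}$$

No symmetry of $A$ is required.

**Theorem 1.2.1.** *Let $N<p<\infty$, let $\Gamma$ be of class $C^2$, and let $A\in W^{1,p}(O)$ be coercive. There are $\gamma_0$ and $C$ such that, for $\gamma\ge\gamma_0$ and $(f,g,h,b)\in\mathbb F$, system (2) has a unique solution in $\mathbb E$, and*

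$$\|(u,\pi,\kappa)\|_{\mathbb E}\le C\|(f,g,h,b)\|_{\mathbb F}.$$

*Causal data give causal solutions. The constant $C$ depends on $A$ only through $c$, $\|A\|_{L^\infty}$ and the modulus of continuity of $A$ in each phase.*

**Theorem 1.2.2.** *Let $N+2<p<\infty$. Let $\Gamma_0$ be of class $C^2$ with mean curvature in $W^{1-2/p,p}(\Gamma_0)$. Let $u_0\in W^{2-2/p,p}(\Omega\setminus\Gamma_0)$ and $z_0\in W^{1,p}(\Omega\setminus\Gamma_0)$ satisfy*

$$\operatorname{div}u_0=0,\qquad [\![u_0]\!]=0,\qquad u_0|_{\partial\Omega}=0,\qquad [\![S(\nabla u_0,z_0)]\!]\nu\ \text{is parallel to }\nu .\tag{6}$$

*Assume that $A_0=\partial_\zeta S(\nabla u_0,z_0)$ is coercive. Then, for some $T>0$, problem (1) has a solution on $[0,T]$ such that, with $X$ the flow of $u$,*

$$u\circ X\in W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega\setminus\Gamma_0)),$$

$$\pi\circ X\in L^p(0,T;W^{1,p}(\Omega\setminus\Gamma_0)),\qquad z\circ X\in W^{1,p}(0,T;W^{1,p}(\Omega\setminus\Gamma_0)).$$

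*It is unique in this class, up to adding a function of time to $\pi$. For every $t\in[0,T]$, the state $(u,z,\Gamma)(t)$ has the regularity assumed of the data and satisfies (6).*

There is no smallness assumption. By the last statement, the solution can be restarted as long as coercivity holds. The conditions (6) are forced by (1) at $t=0$.

For a generalized Newtonian law, with $D=D(u_0)$ and $E=\frac12(\zeta+\zeta^T)$, we have

$$A_0\zeta:\zeta=2\mu|E|^2+4\mu'(D:E)^2\ge2\min\{\mu,\ \mu+2|D|^2\mu'\}\,|E|^2 .$$

This gives the following consequence.

**Corollary 1.2.3.** *Let $\mu_\pm\in C^2([0,\infty))$ satisfy $\mu_\pm(\tau)>0$ and $\mu_\pm(\tau)+2\tau\mu_\pm'(\tau)>0$ for $\tau\ge0$. Then the two-phase generalized Newtonian problem has a unique local strong solution for all data with the regularity above that satisfy (6).*

These are the conditions used in a fixed domain in [4]. They hold for all Carreau laws $\mu(\tau)=\mu_0(1+\tau)^{(m-2)/2}$ with $\mu_0>0$ and $m>1$. Theorem 1.2.2 also covers Oldroyd-B and Giesekus fluids with such a solvent. It covers the fibre stress $2\mu D+\mu_1(z\cdot Dz)\,z\otimes z$ with $\mu>0$ and $\mu_1\ge0$ as well. We do not treat laws that degenerate at $D=0$, unbounded interfaces, or contact with the wall.

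Section 2 studies the Fourier-transformed model system, and Section 3 derives the $L^p$ estimates for flat boundaries. Theorem 1.2.1 is proved in Section 4 and Theorem 1.2.2 in Section 5.

## 2 Existence and uniqueness for the Fourier system

### 2.1 The energy estimate

We treat two cases together. In the *interface case*, $J=\mathbb R\setminus\{0\}$. In the *wall case*, $J=(0,\infty)$. On each half-line, $\rho>0$ and the coercive tensor $A$ are constant. In this section $x=x_N$, and $\|\cdot\|$ is the norm of $L^2(J)$.

For $\lambda=\gamma+i\tau$ and $\xi\in\mathbb R^{N-1}\setminus\{0\}$, put

$$\nabla_\xi=(i\xi,\partial_x),\qquad r=(|\lambda|^2+|\xi|^4)^{1/4},\qquad \varrho=(\lambda+|\xi|^2)^{1/2}.$$

Then $\operatorname{Re}\varrho$, $|\varrho|$ and $|\lambda|^{1/2}+|\xi|$ are all comparable to $r$. The Fourier system is

$$\rho\lambda u-\operatorname{Div}_\xi(A\nabla_\xi u)+\nabla_\xi\pi=f,\qquad \operatorname{div}_\xi u=0\qquad\text{in }J,\tag{7}$$

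with $[\![u]\!]=0$ and $-[\![A\nabla_\xi u-\pi I]\!]e_N=h$ in the interface case. In the wall case $u(0)=0$, and all terms with $h$ are omitted. We use the norm

$$|\!|\!|u,\pi|\!|\!|=r^2\|u\|+r\|\partial_xu\|+\|\partial_x^2u\|+|\xi|\,\|\pi\|+\|\partial_x\pi\| .$$

For $k,l\in\mathbb C^{N-1}$ and $x\ge0$, define

$$\Lambda_\varrho[k,l]=\Big(k(1-\varrho x)+l\varrho^2x,\ \ -i\xi\cdot k\,x+i\xi\cdot l\,(1+\varrho x)\Big)e^{-\varrho x}.$$

Direct differentiation gives $\operatorname{div}_\xi\Lambda_\varrho=0$, and $\Lambda_\varrho(0)=(k,i\xi\cdot l)$.

**Lemma 2.1.1.** *For $f\in L^2(J)$ and $h\in\mathbb C^N$, problem (7) has a unique solution in $H^2(J)\times H^1(J)$, and*

$$|\!|\!|u,\pi|\!|\!|\lesssim\|f\|+r^{1/2}|h| .$$

*Proof.* Let $\mathcal H$ be $H^1(\mathbb R)$ in the interface case and $H_0^1(0,\infty)$ in the wall case. Let $\mathcal V=\{u\in\mathcal H:\operatorname{div}_\xi u=0\}$ and

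$$\mathfrak a(u,\varphi)=\int_J\rho\lambda\,u\cdot\bar\varphi+A\nabla_\xi u:\overline{\nabla_\xi\varphi}\ dx .$$

For $u\in\mathcal V$, integration by parts gives $\|\nabla_\xi u+(\nabla_\xi u)^T\|^2=2\|\nabla_\xi u\|^2$. Applying (5) to real and imaginary parts, we obtain

$$\operatorname{Re}\mathfrak a(u,u)\ge2c\,\|\nabla_\xi u\|^2.\tag{8}$$

Also $|\lambda|\,\|u\|^2\lesssim|\mathfrak a(u,u)|+\|\nabla_\xi u\|^2$. Hence $|\mathfrak a(u,u)|\gtrsim r^2\|u\|^2+\|\partial_xu\|^2$.

The Lax–Milgram lemma gives a unique $u\in\mathcal V$ with

$$\mathfrak a(u,\varphi)=\int_Jf\cdot\bar\varphi\,dx+h\cdot\bar\varphi(0)\qquad\text{for all }\varphi\in\mathcal V .$$

Since $|\varphi(0)|\lesssim r^{-1/2}(r\|\varphi\|+\|\partial_x\varphi\|)$, we get $r^2\|u\|+r\|\partial_xu\|\lesssim\|f\|+r^{1/2}|h|$.

Next let $q\in L^2(0,\infty)$. Solve $\partial_x^2\psi-|\xi|^2\psi=q$ with $\partial_x\psi(0)=0$, and put

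$$\varphi_q=\nabla_\xi\psi-\Lambda_{|\xi|}[i\xi\psi(0),0].$$

Then $\varphi_q\in H_0^1$, $\operatorname{div}_\xi\varphi_q=q$ and $\|\nabla_\xi\varphi_q\|\lesssim\|q\|$. The same construction works on the negative half-line. Thus $\operatorname{div}_\xi:\mathcal H\to L^2(J)$ is onto. Consequently there is a unique $\pi\in L^2(J)$ for which (7) and the stress condition hold weakly. Testing with $\varphi_\pi$ gives

$$|\xi|\,\|\pi\|\lesssim\|f\|+|\lambda|\,\|u\|+|\xi|\,\|\nabla_\xi u\| .$$

Finally, $\partial_x^2u_N=-i\xi\cdot\partial_xu'$. By (5), the form $v\mapsto A(v\otimes e_N):(v\otimes e_N)$ is positive definite on vectors with $v_N=0$. So the tangential equations can be solved for $\partial_x^2u'$, and then the normal equation for $\partial_x\pi$. Therefore

$$\partial_x^2u,\ \partial_x\pi\ \text{ are constant-coefficient combinations of }\ f,\ \lambda u,\ \xi_i\xi_ju,\ \xi_j\partial_xu,\ \xi_j\pi\tag{9}$$

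on each half-line. This completes the estimate. ∎

### 2.2 Fourier multipliers

Let $\omega=(\tau,\xi)$ have nonzero coordinates, and let $\vartheta\omega$ denote the coordinatewise product.

**Definition 2.2.1.** A Hilbert-space-valued function $m(\omega)$ is a *multiplier with bound* $B(\omega)$ if the following holds. For each $\omega$, the map $\vartheta\mapsto m(\vartheta\omega)$ extends holomorphically to a polydisc $|\vartheta_j-1|<\delta$, where its norm is at most $C\,B(\omega)$. Here $C$ and $\delta$ are independent of $\omega$, $\gamma$ and $\varepsilon$.

Cauchy's estimates then give $|\omega^\alpha\partial^\alpha m|\lesssim B$ for $\alpha\in\{0,1\}^N$. We use the Marcinkiewicz–Lizorkin theorem [13]: a symbol with values in a Hilbert space $\mathcal X$ and $|\omega^\alpha\partial^\alpha m|\le1$ for these $\alpha$ defines a bounded operator $L^p\to L^p(\mathcal X)$, $1<p<\infty$.

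Consider (7) with $f=0$ and an inhomogeneous velocity condition. In the interface case we prescribe $[\![u]\!]=(k,i\xi\cdot l)$, and in the wall case $u(0)=(k,i\xi\cdot l)$. Subtracting $\Lambda_\varrho[k,l]$ on $x>0$ and applying Lemma 2.1.1, we find a unique solution. Define $K$ by

$$(\varrho^2u,\ \varrho\,\partial_xu,\ \xi\pi)=K(\omega)\,\mathsf c,\qquad \mathsf c=(\varrho k,\ \varrho^2l,\ h).$$

In the interface case, let $n(\omega)$ be the value $u_N(0)$ for $k=l=0$ and $h=e_N$.

**Lemma 2.2.2.** *As $L^2(J)$-valued functions, $K$ and $\partial_xK$ are multipliers with bounds $r^{1/2}$ and $r^{3/2}$. The function $n$ is a multiplier with bound $r^{-1}$.*

*Proof.* Fix $\omega$. Put $\lambda_\vartheta=\gamma+i\vartheta_0\tau$, $\xi_\vartheta=(\vartheta_j\xi_j)_j$ and

$$T_\vartheta=\operatorname{diag}(\vartheta_1^{-1},\dots,\vartheta_{N-1}^{-1},1).$$

Then $\operatorname{div}_{\xi_\vartheta}(T_\vartheta w)=\operatorname{div}_\xi w$, so we can work on the fixed space $(\mathcal V\cap H^2(J))\times H^1(J)$.

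Let $\mathcal M_\vartheta(w,\pi)$ be the data $(f,h)$ produced by $(T_\vartheta w,\pi)$ for the parameters $(\lambda_\vartheta,\xi_\vartheta)$. This operator is holomorphic in $\vartheta$. In the norms of Lemma 2.1.1,

$$\|\mathcal M_\vartheta-\mathcal M_1\|\lesssim|\vartheta-1| .$$

Indeed, the term $[\![\pi]\!]$ cancels in the difference, and $r^{1/2}\big(r|w(0)|+|\partial_xw(0\pm)|\big)\lesssim|\!|\!|w,\pi|\!|\!|$. By a Neumann series, $\mathcal M_\vartheta^{-1}$ is holomorphic and uniformly bounded on a fixed polydisc.

On a small polydisc we also have $\operatorname{Re}\varrho(\vartheta\omega)\gtrsim r$. Hence, for some $c_0>0$,

$$|\partial_x^j\Lambda_\varrho[k,l]|\lesssim r^{j-1}|\mathsf c|\,e^{-c_0rx},\qquad j=0,1,2 .$$

Subtracting this lift leaves data with $\|f\|+r^{1/2}|h|\lesssim r^{1/2}|\mathsf c|$. So $|\!|\!|u,\pi|\!|\!|\lesssim r^{1/2}|\mathsf c|$ on the polydisc, which gives the bounds for $K$ and $\partial_xK$. The bound for $n$ follows from $|u(0)|^2\lesssim\|u\|\,\|\partial_xu\|$. ∎

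## 3 Estimates for flat boundaries

### 3.1 Lower bound for the boundary symbol

The symbol of the curvature equation, with an added diffusion $\varepsilon\in[0,1]$, is

$$\mathcal L(\omega)=\lambda+\varepsilon|\xi|^2+\sigma|\xi|^2n(\omega).$$

**Proposition 3.1.1.** *There is $\gamma_1\ge1$ such that, for $\gamma\ge\gamma_1$, the function $1/\mathcal L$ is a multiplier with bound $(|\lambda|+|\xi|+\varepsilon|\xi|^2)^{-1}$.*

*Proof.* Put $B=|\lambda|+|\xi|+\varepsilon|\xi|^2$. By Lemma 2.2.2, $|\xi|^2|n|\lesssim|\xi|$, and $\mathcal L$ is a multiplier with bound $B$. It suffices to prove $|\mathcal L|\gtrsim B$ for real $\omega$. Cauchy's estimates then extend this inequality to a smaller polydisc.

If $|\xi|^2\le|\lambda|$, then $|\xi|\le\gamma^{-1/2}|\lambda|$, while $|\lambda+\varepsilon|\xi|^2|\gtrsim|\lambda|+\varepsilon|\xi|^2$. The claim follows for large $\gamma$.

Let $|\lambda|\le|\xi|^2$, and let $u$ be the solution defining $n$. Testing with $u$ gives $\bar n=\mathfrak a(u,u)$. By (8), $\operatorname{Re}n\gtrsim\|\nabla_\xi u\|^2$. Now test with

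$$\varphi=(-i\xi x,\ 1+|\xi||x|)\,e^{-|\xi||x|}\in\mathcal V .$$

Since $\varphi(0)=e_N$ and $|\lambda|\le|\xi|^2$, we get

$$1=\mathfrak a(u,\varphi)\lesssim\|\nabla_\xi u\|\,\|\nabla_\xi\varphi\|\lesssim|\xi|^{1/2}\|\nabla_\xi u\| .$$

Thus $\operatorname{Re}n\gtrsim|\xi|^{-1}$, and $\operatorname{Re}\mathcal L\gtrsim|\xi|+\varepsilon|\xi|^2$. Finally,

$$|\lambda|\lesssim|\mathcal L|+|\xi|+\varepsilon|\xi|^2\lesssim|\mathcal L| .\qquad∎$$

### 3.2 From $L^2$ to $L^p$

In the rest of this section $O=\mathbb R^{N-1}\times J$ and $\Gamma=\{x_N=0\}$. The Fourier transform $\mathcal F$ is taken in $(t,x')$ unless stated otherwise.

**Lemma 3.2.1.** *Let $2<p<\infty$, and let $K$ satisfy the bounds of Lemma 2.2.2. Then, for $h\in Y\cap L^2$,*

$$\|\mathcal F^{-1}[K\hat h]\|_0\lesssim\|h\|_Y .$$

*Proof.* Let $\Delta_j$ be the operators of a smooth dyadic partition of unity in $r$. Put $h_j=\Delta_jh$ and $U_j=\mathcal F^{-1}[K\hat h_j]$, and define

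$$a_j(t,x')=2^{j/2}\|U_j(t,x',\cdot)\|_{L^2(J)}+2^{-j/2}\|\partial_NU_j(t,x',\cdot)\|_{L^2(J)} .$$

The multiplier theorem gives $\|a_j\|_{L^p}\lesssim2^j\|h_j\|_{L^p}$. For fixed $(t,x')$, the one-dimensional Sobolev inequality gives

$$\|U_j\|_{L^\infty(J)}+2^{j/2}\|U_j\|_{L^2(J)}\lesssim a_j .$$

Since $(L^\infty,L^2)_{2/p,p}=L^p$, the discrete $J$-method of real interpolation [3, Chapter 3] yields

$$\Big\|\sum_jU_j\Big\|_{L^p(J)}^p\lesssim\sum_j2^{-j}a_j^p .$$

After integration in $(t,x')$,

$$\|\mathcal F^{-1}[K\hat h]\|_0^p\lesssim\sum_j2^{j(p-1)}\|h_j\|_{L^p}^p .$$

Let $\tilde h$ be an extension of $h$ to $x_N>0$. The trace inequality on an interval of length $2^{-j}$ gives

$$2^{j(p-1)}\|h_j\|_{L^p}^p\lesssim\|\Delta_j\,r(D)\tilde h\|_0^p+\|\Delta_j\partial_N\tilde h\|_0^p ,$$

where $r(D)$ is the operator with symbol $r$. We have $\sum_j\|\Delta_jF\|_0^p\lesssim\|F\|_0^p$, by interpolation between $p=2$ and $p=\infty$. Also $\|r(D)\tilde h\|_0\lesssim\|\tilde h\|_1$. Summing in $j$ proves the lemma. ∎

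### 3.3 The model problems

We say that $(u,\pi)$ is *of class $L^2$* if $\int|\!|\!|\hat u,\hat\pi|\!|\!|^2\,d\omega<\infty$. Consider

$$\rho D_\gamma u-\operatorname{Div}(A\nabla u)+\nabla\pi=f,\qquad \operatorname{div}u=g\qquad\text{in }\mathbb R\times O.\tag{10}$$

The boundary conditions are $[\![u]\!]=0$ and $-[\![A\nabla u-\pi I]\!]e_N=h$, or $u=0$ in the wall case. Put

$$\mathcal D=\|f\|_0+\|\nabla g\|_0+\|D_\gamma g\|_{L^p\dot W^{-1,p}}+\|h\|_Y .$$

**Proposition 3.3.1.** *Let $2<p<\infty$ and $h\in L^2$. Every solution of class $L^2$ satisfies*

$$\|u\|_2+\|\nabla\pi\|_0+\|[\![\pi]\!]\|_Y\lesssim\mathcal D ,$$

*where the jump is omitted in the wall case.*

*Proof.* We subtract explicit terms until only boundary data remain. Each estimate for these terms also holds with exponent $2$, so the remainder stays of class $L^2$. In the wall case we extend vector fields *symmetrically*, with even tangential part and odd normal part, and we take $\rho$ constant.

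*Step 1: the divergence.* Let $u^1=\nabla\Delta^{-1}\operatorname{div}u$. The Calderón–Zygmund inequality gives

$$\|D_\gamma u^1\|_0+\|\nabla'\nabla u^1\|_0\lesssim\mathcal D .$$

Away from $\Gamma$, the derivative $\partial_N^2u^1$ is determined by $\operatorname{curl}u^1=0$ and $\operatorname{div}u^1=g$. Hence $\|u^1\|_2\lesssim\mathcal D$. The field $u^1$ has no jump, and in the wall case $u_N^1=0$ on $\Gamma$. Put

$$f^1=f-\rho D_\gamma u^1+\operatorname{Div}(A\nabla u^1).$$

*Step 2: the gradient part.* Solve $\operatorname{div}(\rho^{-1}\nabla\pi^1)=\operatorname{div}(\rho^{-1}f^1)$ weakly in $\mathbb R^N$. Let $\check\pi^1(x)=\pi^1(x',-x_N)$. On $x_N>0$, the function $\pi^1-\check\pi^1$ solves a Dirichlet problem for the Laplacian, and $\rho_+^{-1}\pi^1+\rho_-^{-1}\check\pi^1$ solves a Neumann problem. Both have divergence-form data in $L^p$. Thus

$$f^1=\rho f^0+\nabla\pi^1,\qquad \operatorname{div}f^0=0\ \text{in }\mathbb R^N,\qquad [\![\pi^1]\!]=0,\qquad \|f^0\|_0+\|\nabla\pi^1\|_0\lesssim\mathcal D .$$

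In the wall case $f^0$ is symmetric.

*Step 3: whole-space solutions.* Here we transform in all variables, with $\eta\in\mathbb R^N$ dual to $x$. Let $P$ be the orthogonal projection onto $\eta^\perp$, and put

$$A_\pm(\eta)v=A_\pm(v\otimes\eta)\eta,\qquad B^\pm=\rho_\pm^{-1}PA_\pm(\eta)P+|\eta|^2(I-P).$$

In the wall case take $B^-=|\eta|^2I$. By (5), $\operatorname{Re}B^\pm\gtrsim|\eta|^2$. With $R=|\lambda|^{1/2}+|\eta|$, the symbols $m^\pm=(\lambda+B^\pm)^{-1}$ are therefore multipliers with bound $R^{-2}$. Their difference

$$m^+-m^-=m^+(B^--B^+)m^-$$

is a multiplier with bound $|\eta|^2R^{-4}$.

Define $\hat u^\pm=m^\pm\hat f^0$ and $\hat\pi^\pm=i|\eta|^{-2}\eta\cdot A_\pm(\eta)\hat u^\pm$. These pairs solve (10) in the whole space, with coefficients $(\rho_\pm,A_\pm)$ and data $(\rho_\pm f^0,0)$. They satisfy $\|u^\pm\|_2+\|\pi^\pm\|_1\lesssim\mathcal D$. In the wall case $u^-$ instead solves the heat equation, $\pi^-$ is not used, and $u_N^-=0$ on $\Gamma$ by symmetry.

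The field $w=u^+-u^-$ is solenoidal. Hence $w_N=\nabla'\cdot l$, where

$$\hat l_j=-i|\eta|^{-2}(\eta_j\hat w_N-\eta_N\hat w_j),\qquad j<N .$$

The symbol of $f^0\mapsto l$ has bound $|\eta|R^{-4}\le R^{-3}$. Consequently

$$\|\varrho(D)w\|_1+\|\varrho(D)^2l\|_1\lesssim\mathcal D .$$

*Step 4: the remainder.* On $\pm x_N>0$ put

$$(\tilde u,\tilde\pi)=(u-u^1-u^\pm,\ \pi-\pi^1-\pi^\pm).$$

This pair solves the homogeneous equations. In the interface case its velocity jump is $-(w',\nabla'\cdot l)$, and its stress datum is

$$h+[\![A\nabla u^1]\!]e_N+\big(A_+\nabla u^+-\pi^+I-A_-\nabla u^-+\pi^-I\big)e_N .$$

In the wall case its boundary value is $-\big((u^1+u^+)',\nabla'\cdot l\big)$.

By the preceding bounds, (3) and the trace theorem, the vector $\mathsf c$ of Section 2.2 satisfies $\|\mathcal F^{-1}\mathsf c\|_Y\lesssim\mathcal D$. Uniqueness in Lemma 2.1.1 identifies the remainder with the solution given by $K\mathsf c$. Lemma 3.2.1 now bounds $D_\gamma\tilde u$, $\nabla'\nabla\tilde u$ and $\nabla'\tilde\pi$ in $L^p$. Relation (9) bounds $\partial_N^2\tilde u$ and $\partial_N\tilde\pi$. Finally, the normal stress condition bounds $[\![\pi]\!]$ in $Y$. ∎

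We now add the curvature. In the interface case, replace the stress condition by

$$-[\![A\nabla u-\pi I]\!]e_N-\kappa e_N=h,\qquad D_\gamma\kappa-\varepsilon\Delta'\kappa-\sigma\Delta'u_N=b.\tag{11}$$

**Proposition 3.3.2.** *Let $2<p<\infty$, $\gamma\ge\gamma_1$ and $0\le\varepsilon\le1$. Every compactly supported solution of (10), (11) for which the left-hand side below is finite satisfies*

$$\|u\|_2+\|\nabla\pi\|_0+\|[\![\pi]\!]\|_Y+\|\kappa\|_{K_\varepsilon}\lesssim\mathcal D+\|b\|_{L^pW^{-1/p,p}} .$$

*Proof.* By compact support and $p>2$, the pair $(u,\pi)$ is of class $L^2$, and $r^{1/2}\hat\kappa\in L^2$. Let $(u^\kappa,\pi^\kappa)$ be given by Lemma 2.1.1 with data $(0,\hat\kappa e_N)$. Proposition 3.3.1 applies to $u^\sharp=u-u^\kappa$ and gives $\|u^\sharp\|_2\lesssim\mathcal D$.

The second equation in (11) becomes

$$\mathcal L\hat\kappa=\mathcal F\big[b+\sigma\Delta'u^\sharp_N|_\Gamma\big].$$

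By Proposition 3.1.1, the symbols $\lambda/\mathcal L$, $(1+|\xi|^2)^{1/2}/\mathcal L$ and $\varepsilon(1+|\xi|^2)/\mathcal L$ define bounded operators on $L^p$. They commute with $1-\Delta'$, so by interpolation they are bounded on $L^pW^{-1/p,p}$. This gives the estimate for $\kappa$. Now use (4) and apply Proposition 3.3.1 with stress datum $h+\kappa e_N$. ∎

## 4 $L^p$ maximal regularity

### 4.1 The a priori estimate

We return to the container. Let $\|\cdot\|_*$ be the norm of the dual of $W^{1,p'}(\Omega)$. For $w\in L^p(\Omega)$, let $\operatorname{div}w$ be the functional $\varphi\mapsto-\int_\Omega w\cdot\nabla\varphi$. The following lemma controls the pressure terms produced by localization.

**Lemma 4.1.1.** *Let $p\ge2$ and $\delta>0$. For $w\in L^p(\Omega)$ and $\pi\in W^{1,p}(O)$ with mean zero,*

$$\|\pi\|_{L^p}+\|w\|_*\le\delta\big(\|\nabla\pi\|_{L^p}+\|w\|_{L^p}\big)+C_\delta\big(\|\rho w+\nabla\pi\|_{W^{-1,p}(O)}+\|\operatorname{div}w\|_{\dot W^{-1,p}}+\|[\![\pi]\!]\|_{L^p(\Gamma)}\big).$$

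*The constant is uniform for $\rho_\pm$ in compact subsets of $(0,\infty)$.*

*Proof.* Otherwise there is a bounded sequence in $L^p\times W^{1,p}(O)$ for which the left-hand side equals $1$ and the last bracket tends to $0$. By compact embeddings, a weak limit $(w,\pi)$ is nonzero. It satisfies $\rho w+\nabla\pi=0$, $\operatorname{div}w=0$ and $[\![\pi]\!]=0$, with the limiting densities. Then $\pi\in W^{1,p'}(\Omega)$, and testing $\operatorname{div}w=0$ with $\pi$ gives $\int\rho|w|^2=0$. So $w=0$ and $\pi=0$, a contradiction. ∎

Let $L_{\gamma,\varepsilon}:\mathbb E_\varepsilon\to\mathbb F$ be the operator of (2), with $-\varepsilon\Delta_\Gamma\kappa$ added to the curvature equation. Let $L'_\gamma$ be the operator obtained by deleting $\kappa$ and its equation.

**Proposition 4.1.2.** *Under the hypotheses of Theorem 1.2.1, there are $\gamma_0$ and $C$, with the dependence stated there, such that*

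$$\|W\|_{\mathbb E_\varepsilon}\le C\|L_{\gamma,\varepsilon}W\|_{\mathbb F}\qquad(\gamma\ge\gamma_0,\ 0\le\varepsilon\le1).$$

*The corresponding estimate holds for $L'_\gamma$.*

*Proof.* By density we may assume that $W$ has compact support in time. Let $(f,g,h,b)=L_{\gamma,\varepsilon}W$. We write $o(1)$ for quantities that tend to $0$ as $\gamma\to\infty$, uniformly in $\varepsilon$. They may depend on the cut-off functions and on $\|A\|_{W^{1,p}}$. By (3), interpolation and $p>N$,

$$\|u\|_1+\|u\|_{L^pW^{1,\infty}}+\|[\![\pi]\!]\|_{L^p}+\|\kappa\|_{L^p}+\varepsilon\|\kappa\|_{L^pW^{1,p}}=o(1)\|W\|_{\mathbb E_\varepsilon}.\tag{12}$$

Let $\chi$ be a smooth cut-off function supported in a ball of radius $\delta$ about $x_0$. Suppose that $x_0\in\Gamma$ or $x_0\in\partial\Omega$. After a rigid motion, the surface is a graph $x_N=\phi(x')$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. Use the coordinates $y=(x',x_N-\phi(x'))$. For balls that meet neither surface, use the interface model with equal coefficients, $h=0$ and no $\kappa$.

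Insert $W_\chi=(u_\chi,\pi_\chi,\kappa_\chi)=\chi W$ into the model problem frozen at $x_0$. Let $\|W_\chi\|$ denote the left-hand side of the model estimate. Below, $m(\delta)$ tends to $0$ as $\delta\to0$, at a rate that depends on $A$ only through its bound and modulus of continuity.

*Momentum equation.* The datum is $\chi f+\pi\nabla\chi$ plus two kinds of terms. The first are $\nabla^2u_\chi$ and $\nabla\pi_\chi$ with coefficients bounded by $m(\delta)$. The second contain at most one derivative of $u$ and have coefficients in $L^p$, so they are covered by (12).

*Divergence.* We have

$$\operatorname{div}_yu_\chi=\chi g+\nabla\chi\cdot u+\partial_N(\nabla\phi\cdot u_\chi').$$

The last term contributes at most $m(\delta)\|W_\chi\|$, plus terms in (12). The first two terms have total integral zero. In estimating their time derivative in $\dot W^{-1,p}$, we may therefore subtract from the test function its mean over the coordinate patch. Poincaré's inequality then gives the bound

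$$C_\chi\big(\|D_\gamma g\|_{L^p\dot W^{-1,p}}+\|\,\|D_\gamma u\|_*\|_{L^p(\mathbb R)}\big).$$

Their spatial gradient is bounded by $C_\chi\|g\|_{L^pW^{1,p}}$ and (12).

*Stress condition.* The datum is $\chi h$ plus terms of order zero in $u$, plus $\nabla u_\chi$, $[\![\pi_\chi]\!]$ and $\kappa_\chi$ multiplied by coefficients that vanish at $x_0$. For a time-independent coefficient $a$ we use

$$\|a\nabla u_\chi\|_1\le\|a\|_\infty\|\nabla u_\chi\|_1+\|\nabla a\|_{L^p}\|\nabla u_\chi\|_{L^pL^\infty},$$

$$\|a\varphi\|_Y\le\|a\|_\infty\|\varphi\|_Y+C\|a\|_{C^1}\|\varphi\|_{L^p},$$

with suprema over the patch. The second inequality is applied to $[\![\pi_\chi]\!]$ and $\kappa_\chi$, whose coefficient $\nu-e_N$ is $C^1$. By (3), (4) and (12), the error is at most $m(\delta)\|W_\chi\|+o(1)\|W\|_{\mathbb E_\varepsilon}$.

*Curvature equation.* The principal errors are $a\,\partial^2u_\chi$ and $\varepsilon a\,\partial^2\kappa_\chi$, with $C^1$ coefficients $a$ vanishing at $x_0$. Cut off at scale $\delta$, such a coefficient has $C^\alpha$ norm $O(\delta^{1-\alpha})$. For $1/p<\alpha<1$, functions in $C^\alpha$ are multipliers of $W^{1/p,p'}$, and hence of $W^{-1/p,p}$. So these errors are at most $m(\delta)\|W_\chi\|$. The commutators, the first-order terms and $\mathcal P_1u$ are covered by (12).

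Apply Proposition 3.3.1 or 3.3.2, and fix $\delta$ so small that the terms $m(\delta)\|W_\chi\|$ are absorbed. Summing over a finite partition of unity gives

$$\|W\|_{\mathbb E_\varepsilon}\le C\Big(\|(f,g,h,b)\|_{\mathbb F}+\|\pi\|_0+\|\,\|D_\gamma u\|_*\|_{L^p(\mathbb R)}\Big)+o(1)\|W\|_{\mathbb E_\varepsilon}.$$

Now apply Lemma 4.1.1 at almost every time, with $w=D_\gamma u$. Here $\operatorname{div}w=D_\gamma g$ and

$$\|\rho w+\nabla\pi\|_{W^{-1,p}(O)}\lesssim\|f\|_{L^p}+\|A\|_\infty\|\nabla u\|_{L^p}.$$

Choose the small parameter of that lemma first, and then take $\gamma_0$ large. This proves the estimate. The norm $\|A\|_{W^{1,p}}$ enters only the $o(1)$ terms, so it affects $\gamma_0$ but not $C$. The proof for $L'_\gamma$ is the same with $\kappa$ omitted. ∎

### 4.2 Proof of Theorem 1.2.1

Uniqueness and the estimate follow from Proposition 4.1.2. We prove solvability in the subspaces of causal functions. This suffices, because translates of causal data are dense in $\mathbb F$.

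*Step 1: the operator $L_\gamma'$ for $\rho=1$ and $A\zeta=\zeta$.* Its range is closed by Proposition 4.1.2. We may therefore assume that the data have been mollified in time with a causal kernel.

By the trace theorem, choose $w$, vanishing on $\Gamma\cup\partial\Omega$, and $\pi^0$ such that

$$[\![\partial_\nu w]\!]=-h_{\rm tan}+[\![g]\!]\nu,\qquad [\![\pi^0]\!]=h\cdot\nu+[\![g]\!].$$

They are causal and smooth in time, with values in $W^{2,p}(O)$ and $W^{1,p}(O)$. The pair $(w,\pi^0)$ satisfies the stress condition. Moreover $g-\operatorname{div}w$ belongs to $W^{1,p}(\Omega)$ and has mean zero. By the stationary Stokes theory [8], it is the divergence of a field in $W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)$ that depends linearly and boundedly on it.

After subtracting these terms we are left with

$$D_\gamma u-\Delta u+\nabla\pi=f,\qquad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0 .$$

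For causal $f\in L^p$, this problem has a causal solution with $D_\gamma u,\nabla^2u,\nabla\pi\in L^p(\mathbb R\times\Omega)$, by [9]. That solution has no jumps on $\Gamma$. Thus $L_\gamma'$ is onto.

*Step 2: general coefficients.* Join $(1,\mathrm{Id})$ to $(\rho,A)$ by a segment. Condition (5) is convex, so Proposition 4.1.2 holds uniformly along the segment. By the method of continuity, $L'_\gamma$ is an isomorphism for $\gamma\ge\gamma_0$, after increasing $\gamma_0$ if necessary.

*Step 3: $\varepsilon>0$.* The operator $1-\Delta_\Gamma$ is the negative generator of an exponentially stable analytic semigroup on $L^p(\Gamma)$, with domain $W^{2,p}(\Gamma)$. By duality the same holds on $W^{-2,p}(\Gamma)$, with domain $L^p(\Gamma)$. The Da Prato–Grisvard theorem [5] gives maximal $L^p$ regularity on real interpolation spaces with second index $p$ between a space and the domain of such a generator. In particular it applies on $W^{-1/p,p}(\Gamma)$. Hence $D_\gamma\kappa-\varepsilon\Delta_\Gamma\kappa=b$ has a causal solution with

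$$\|\kappa\|_{K_\varepsilon}\le C_\varepsilon\|b\|_{L^pW^{-1/p,p}},$$

uniformly in $\gamma\ge1$.

Given a causal $\tilde\kappa$, solve $L_\gamma'(u,\pi)=(f,g,h+\tilde\kappa\nu)$. Then solve $D_\gamma\kappa-\varepsilon\Delta_\Gamma\kappa=b+\mathcal Pu$. By (4) and interpolation,

$$\|\tilde\kappa\|_Y\le C_\varepsilon\gamma^{-1/2}\|\tilde\kappa\|_{K_\varepsilon}.$$

So $\tilde\kappa\mapsto\kappa$ is a contraction when $\gamma$ is large depending on $\varepsilon$, and $L_{\gamma,\varepsilon}$ is onto for such $\gamma$. Proposition 4.1.2 and the method of continuity in $\gamma$ extend this to all $\gamma\ge\gamma_0$.

*Step 4: $\varepsilon\to0$.* For fixed data, the solutions $W_\varepsilon$ are bounded in $\mathbb E$. Also $\varepsilon\Delta_\Gamma\kappa_\varepsilon\to0$ in $L^pW^{-1-1/p,p}$. A weak limit is a causal solution of (2). ∎

### 4.3 Short time intervals

For $T\le1$, let $\mathbb E(T)$ and $\mathbb F(T)$ be the corresponding spaces of causal functions on $(-\infty,T)$, normed with $\gamma=1$. Even reflection at $t=T$ extends such functions to $\mathbb R$, with support in $[0,2T]$ and a bound independent of $T$. Embedding constants for these spaces are therefore independent of $T$. Let $L$ be the operator of (2) with $\partial_t$ in place of $D_\gamma$.

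**Corollary 4.3.1.** *There is $T_*>0$ such that $L:\mathbb E(T)\to\mathbb F(T)$ is an isomorphism for $T\le T_*$, with $\|L^{-1}\|\le C_*$. The constant $C_*$ has the same dependence on $A$ as $C$ in Theorem 1.2.1.*

*Proof.* Take $\gamma=\gamma_0$ and $\gamma T\le1$. For causal $h$, the time seminorm on $(-\infty,T)$ controls $T^{-s}\|h\|_{L^p}$. Together with Poincaré's inequality in time, this shows that the $\gamma$-dependent norm of the reflected data is controlled by their $\mathbb F(T)$ norm. Solving on $\mathbb R$ and restricting gives a uniformly bounded right inverse of $L_{\gamma,0}$.

If $L_{\gamma,0}W=0$ for $t<T$, extend $W$ by reflection. Causality and translation invariance give $W=0$ for $t<T$. So the right inverse is an inverse.

Finally, $(L_{\gamma,0}-L)W=\gamma(\rho u,0,0,\kappa)$, and this operator has norm $O(\gamma T)$. A Neumann series finishes the proof. ∎

## 5 Proof of Theorem 1.2.2

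### 5.1 Lagrangian formulation

Take $\Gamma=\Gamma_0$, $v=u\circ X$ and $q=\pi\circ X$, and write $z$ for $z\circ X$. Put

$$X=y+\int_0^tv\,dt',\qquad F=\nabla X,\qquad M=\operatorname{cof}F,\qquad Z=(F,z).$$

Then $Z$ solves the ordinary differential equation

$$\partial_tZ=\big(\nabla v,\ \Phi(\nabla vF^{-1},z)\big),\qquad Z(0)=Z_0=(I,z_0).\tag{13}$$

The vector $M\nu$ depends only on tangential derivatives of $X$, so it has no jump. Piola's identity gives $M:\nabla v=\operatorname{div}(M^Tv)$. The Piola stress is

$$\Sigma(\zeta,Z)=S(\zeta F^{-1},z)\operatorname{cof}F,\qquad\text{and}\qquad \partial_\zeta\Sigma(\nabla u_0,Z_0)=A_0 .$$

In a chart of $\Gamma$, the curvature term is

$$\mathcal K(X)=\sigma\,g^{ij}\,\nu_X\cdot\partial_{ij}X ,$$

where the inverse metric $g^{ij}$ and the normal $\nu_X$ are smooth functions of $\partial X$. We have $W^{1-1/p,p}(\Gamma)\subset C^{1-N/p}(\Gamma)$ and $1-N/p>1/p$. Hence $\mathcal K$ is a smooth map from the immersions in $W^{2-1/p,p}(\Gamma)$ to $W^{-1/p,p}(\Gamma)$. Its derivative $\mathcal P=\mathcal K'(\mathrm{id})$ has the form required in (2).

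Problem (1) becomes (13) together with $\mathcal N(W)=0$. Here $W=(v,q,\kappa)$, $[\![v]\!]=0$, $v|_{\partial\Omega}=0$, and

$$\mathcal N(W)=\begin{pmatrix}\rho\,\partial_tv-\operatorname{Div}\Sigma(\nabla v,Z)+M\nabla q-\rho\,\mathsf g\\ M:\nabla v\\ -[\![\Sigma(\nabla v,Z)]\!]\nu+([\![q]\!]-\kappa)M\nu\\ \partial_t\kappa-\mathcal K'(X)v\end{pmatrix}.$$

The initial values are

$$v(0)=u_0,\qquad \kappa(0)=\kappa_0:=\mathcal K(\mathrm{id}),\qquad [\![q]\!](0)=j_0:=\kappa_0+\nu\cdot[\![S(\nabla u_0,z_0)]\!]\nu .\tag{14}$$

Let $\mathcal W(T)$ be the set of triples on $(0,T)$ with the regularity, boundary conditions and pressure normalization of $\mathbb E$, and with the initial values (14). Since $p>N+2$, the functions $\nabla v$, $[\![q]\!]$ and $\kappa$ are Hölder continuous for $W\in\mathcal W(T)$. Since $s>1/p$, the difference of two elements belongs to $\mathbb E(T)$.

Every solution in the class of the theorem gives an element of $\mathcal W(T)$, after normalizing $q$. Indeed, $\kappa=\mathcal K(X)$ lies in $W^{1,p}(0,T;W^{-1/p,p})$, and the stress condition gives $[\![q]\!]-\kappa\in Y$. Hence $\kappa\in L^p(0,T;W^{1-1/p,p})$. By (4), both $\kappa$ and $[\![q]\!]$ lie in $Y$.

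The set $\mathcal W(1)$ contains some $W^*=(v^*,q^*,\kappa^*)$. To construct $v^*$, extend $u_0$ in time on $\Omega_-(0)$. Then solve the heat equation on $\Omega_+(0)$ with initial value $u_0$, the resulting boundary value on $\Gamma$, and zero on $\partial\Omega$. This is possible by (6) and the linear theory [7]. The trace theorems provide $\kappa^*$ and $q^*$, because $\kappa_0\in W^{1-2/p,p}(\Gamma)$ and $j_0\in W^{1-3/p,p}(\Gamma)$.

The tensor $A_0$ is Hölder continuous in each phase, but it need not lie in $W^{1,p}$. Extend it from each phase by reflection and mollify. This gives smooth tensors $A$ that converge uniformly to $A_0$ and have a common Hölder bound. They are averages of values of $A_0$, so they satisfy (5) with the same $c$. Thus Corollary 4.3.1 holds for all of them with one constant $C_*$.

### 5.2 The nonlinear estimate

Let $W_1,W_2\in\mathcal W(T)$, with corresponding solutions $Z_1,Z_2$ of (13), coincide on $(0,t_0)$. We allow $t_0=0$, and we put $\ell=T-t_0\le1$. Let $R$ bound the norms of $W_i$, the suprema of $v_i$, $\nabla v_i$, $[\![q_i]\!]$ and $\kappa_i$, and the norms of $Z_i$ in $W^{1,p}(0,T;W^{1,p})$. Assume that $\|A-A_0\|_\infty\le\delta$ and that

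$$\|\nabla v_i(t)-\nabla u_0\|_\infty+\|Z_i(t)-Z_0\|_\infty+\|X_i(t)-\mathrm{id}\|_{W^{2-1/p,p}(\Gamma)}\le\delta\qquad(t_0\le t\le T).\tag{15}$$

Differences are measured in $\mathbb E(\ell)$ and $\mathbb F(\ell)$, after translating $t_0$ to $0$.

**Lemma 5.2.1.** *There are $\delta_0,\beta,C_1>0$, independent of $A$, $R$ and $\ell$, and a constant $C_2=C_2(A,R)$, such that for $\delta\le\delta_0$*

$$\|\mathcal N(W_1)-\mathcal N(W_2)-L(W_1-W_2)\|_{\mathbb F(\ell)}\le(C_1\delta+C_2\ell^\beta)\,\|W_1-W_2\|_{\mathbb E(\ell)} .$$

*Proof.* A bar denotes the difference of the two quantities, and $\mathsf d=\|\bar W\|_{\mathbb E(\ell)}$. Let $\mathcal Z$ be either $L^pW^{1,p}(O)$ or, for traces, $Y$. By (3) and (4), the $\mathcal Z$-norms of $\nabla\bar v$, $[\![\bar q]\!]$ and $\bar\kappa$ are at most $C_1\mathsf d$. These functions are Hölder continuous and vanish at $t_0$, so

$$\|\nabla\bar v\|_\infty+\|[\![\bar q]\!]\|_\infty+\|\bar\kappa\|_\infty\le C_1\ell^\beta\mathsf d .$$

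Apply Gronwall's lemma to (13), first pointwise and then to its spatial gradient in $L^p$. This gives

$$\|\partial_t\bar Z\|_\infty+\|\partial_t\bar Z\|_{L^pW^{1,p}}\le C_2\mathsf d .$$

Integrating in time, and decreasing $\beta$ if necessary, we obtain

$$\|\bar Z\|_\infty+\|\bar Z\|_{\mathcal Z}+\|\bar X\|_{L^\infty W^{2-1/p,p}(\Gamma)}\le C_2\ell^\beta\mathsf d .$$

The same bounds hold for $\bar M$.

If $\varphi$ vanishes for $t<t_0$, the definitions of the norms give

$$\|a\varphi\|_{\mathcal Z}\lesssim\|a\|_\infty\|\varphi\|_{\mathcal Z}+|a|_{\mathcal Z}\|\varphi\|_\infty ,\tag{16}$$

where $|a|_{\mathcal Z}$ is the seminorm on $(t_0,T)$. By the mean value theorem,

$$\Sigma(\nabla v_1,Z_1)-\Sigma(\nabla v_2,Z_2)-A\nabla\bar v=a\,\nabla\bar v+a'\bar Z .$$

Since $\Sigma\in C^2$, condition (15) gives $\|a\|_\infty\le C_1\delta$, while $\|a'\|_\infty$, $|a|_{\mathcal Z}$ and $|a'|_{\mathcal Z}$ are at most $C_2$. So (16) gives the required bound for the stress, both in the bulk and on $\Gamma$.

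The remaining terms in the first three components are

$$(M_2-I)\nabla\bar q+\bar M\nabla q_1,\qquad (M_2-I):\nabla\bar v+\bar M:\nabla v_1,$$

$$([\![\bar q]\!]-\bar\kappa)(M_2-I)\nu+([\![q_1]\!]-\kappa_1)\bar M\nu .$$

The first is estimated directly in $L^p$, and the other two by (16).

The second expression is $\operatorname{div}G$, where $G=(M_2-I)^T\bar v+\bar M^Tv_1$. This field vanishes on $\partial\Omega$ and has no normal jump. So the time derivative of $\operatorname{div}G$ in $L^p\dot W^{-1,p}$ is bounded by the $L^p$ norm of

$$\partial_tG=(M_2-I)^T\partial_t\bar v+\partial_tM_2^T\,\bar v+\partial_t\bar M^Tv_1+\bar M^T\partial_tv_1 .$$

The four terms are bounded by $C_1\delta\mathsf d$, $C_2\ell\mathsf d$, $C_2\ell^{1/p}\mathsf d$ and $C_2\ell^\beta\mathsf d$, respectively.

Up to sign, the last component is

$$\big(\mathcal K'(X_2)-\mathcal K'(\mathrm{id})\big)\bar v+\big(\mathcal K'(X_1)-\mathcal K'(X_2)\big)v_1 .$$

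Since $\mathcal K'$ is Lipschitz near the identity, its norm is at most $(C_1\delta+C_2\ell^\beta)\mathsf d$. ∎

### 5.3 Conclusion

Fix $\delta\le\min\{\delta_0,\frac12\}$ with $C_*C_1\delta\le\frac14$. Then fix a mollified tensor $A$ with $\|A-A_0\|_\infty\le\delta$.

*Existence.* Let $W=W^*+\tilde W$ with $\|\tilde W\|_{\mathbb E(T)}\le1$. Then $\nabla v$ is bounded in $L^\infty\cap L^pW^{1,p}$, uniformly in $T$. For small $T$, Picard iteration in $C([0,T];W^{1,p}(O))$ solves (13), with

$$\|Z(t)-Z_0\|_{W^{1,p}}\lesssim T^{1-1/p}.$$

Thus $R$ can be chosen uniformly on this ball, and (15) holds with $\delta/2$ once $T$ is small.

By (6) and (14), the second and third components of $\mathcal N(W^*)$ vanish at $t=0$. Hence $\mathcal N(W^*)\in\mathbb F(T)$, and its norm tends to $0$ as $T\to0$. By Lemma 5.2.1 and Corollary 4.3.1, for small $T$ the map

$$\tilde W\longmapsto\tilde W-L^{-1}\mathcal N(W^*+\tilde W)$$

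has Lipschitz constant at most $\frac12$ and maps the unit ball into itself. Its fixed point solves $\mathcal N(W)=0$.

The last equation and (14) give $\kappa=\mathcal K(X)$. Also $\partial_t\det F=M:\nabla v=0$, so $\det F=1$. Extend $X(t)$ by the identity outside $\Omega$. Since $\|F-I\|_\infty<1$, it is a bi-Lipschitz homeomorphism of $\mathbb R^N$ that maps $\Omega$ onto itself. Composing with its inverse gives a solution of (1), with $\Gamma(t)=X(t,\Gamma_0)$.

*Uniqueness.* Let $W_1$ be this solution and $W_2$ any other. Let $t_0$ be the largest time up to which they agree, and suppose that $t_0<T$. By continuity, both satisfy (15) on $[t_0,t_0+\ell]$ for small $\ell$. Then

$$\|W_1-W_2\|_{\mathbb E(\ell)}\le\big(\tfrac14+C_*C_2\ell^\beta\big)\|W_1-W_2\|_{\mathbb E(\ell)} .$$

For small $\ell$ the difference vanishes, which contradicts the choice of $t_0$.

*Regularity at time $t$.* The time trace theorem gives

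$$v\in C([0,T];W^{2-2/p,p}(O)),\qquad \kappa\in C([0,T];W^{1-2/p,p}(\Gamma)).$$

In particular $\kappa(t)$ is Hölder continuous, and $\Gamma(t)$ is a $C^{1,\alpha}$ hypersurface for some $\alpha>0$. For smooth vector fields $\varphi$, the first variation formula reads

$$\sigma\int_{X(\Gamma)}\operatorname{div}_{X(\Gamma)}\varphi=-\big\langle\mathcal K(X),\ (\varphi\circ X)\cdot M\nu\big\rangle .$$

It holds for $C^2$ embeddings and extends by continuity to $X\in W^{2-1/p,p}(\Gamma)$. So $\Gamma(t)$ is locally the graph of a $C^{1,\alpha}$ weak solution of the prescribed mean curvature equation, with a Hölder continuous right-hand side. By Schauder theory it is of class $C^2$. Its mean curvature is $\sigma^{-1}\kappa(t)\circ X(t)^{-1}\in W^{1-2/p,p}(\Gamma(t))$.

In each phase, $X(t)$ is a $C^1$ diffeomorphism of class $W^{2,p}$. Composition with its inverse therefore preserves $W^{1,p}$ and $W^{2-2/p,p}$. Finally, the conditions (6) hold at every time, by continuity of the terms in the divergence and boundary equations. This proves Theorem 1.2.2. ∎
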